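# On the effective generation of direct images for log canonical pairs in mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onuki proved a global generation theorem of Popa–Schnell type for BCM-regular pairs in mixed characteristic. We extend it to log canonical pairs, in every dimension and residue characteristic, without assuming resolution of singularities. If the log canonical divisor is relatively semiample, the bound $m(n+1)$ holds up to an additive constant independent of $m$. In the relatively ample case and for large $m$, the constant is unnecessary for klt pairs with a log resolution. For log canonical pairs, we show that it can be neither removed nor bounded in terms of the dimension.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Log discrepancies and $+$-stable sections. 4. Extremal valuations. 5. Global generation for pluricanonical bundles. 6. A counterexample.

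## 1. Introduction

Fujita's freeness conjecture predicts that $\omega_X\otimes\mathcal L^{n+1}$ is globally generated when $\mathcal L$ is ample on a smooth complex projective $n$-fold; a proof was recently announced [Ope26]. Popa and Schnell [PS14] proved a relative version for ample $\mathcal L$ that are themselves globally generated. If $(X,\Delta)$ is a complex projective log canonical pair, $f\colon X\to Y$ is a morphism to a projective $n$-fold, and $m(K_X+\Delta)$ is Cartier, then
$$f_*\mathcal O_X(m(K_X+\Delta))\otimes\mathcal L^l$$
is globally generated for $l\ge m(n+1)$.

This fails in positive characteristic. Ejiri [Eji24] recovered it for large $m$ when the pair is $F$-pure and $K_X+\Delta$ is $f$-ample. Onuki then treated the following setting.

**Setting 1.1.** Let $R$ be a complete DVR of mixed characteristic $(0,p)$, with fraction field $F$ and residue field $k$. Let $f\colon X\to Y$ be a surjection of integral flat projective $R$-schemes with $X$ normal, and put $n=\dim Y_k$. Let $\Delta\ge0$ be a $\mathbb Q$-divisor with $r(K_X+\Delta)$ Cartier. Let $\mathcal L=\mathcal O_Y(L)$ be ample and globally generated. For positive multiples $m$ of $r$, put
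$$\mathcal E_m=f_*\mathcal O_X(m(K_X+\Delta)).$$

**Theorem 1.2** ([Onu24, Theorem A]). *Let $V\subset Y$ be open and $U=f^{-1}(V)$. Assume that $K_X+\Delta$ is $f$-ample over $V$. Assume that the completions of $(U,\Delta|_U)$ are BCM-regular at points of residue characteristic $p$ and klt at the other points. Then $\mathcal E_m\otimes\mathcal L^l$ is globally generated over $V$ for $m\gg0$ and $l\ge m(n+1)$.*

BCM-regularity is stronger than being klt. It enters because the sections supplied by Bhatt's vanishing theorem lie in the test ideal. Our main theorem replaces it by the hypothesis of Popa and Schnell.

Call $(X,\Delta)$ *uniformly klt* if, for each effective Cartier divisor $G$, the pair $(X,\Delta+\epsilon G)$ is log canonical for some $\epsilon>0$. This holds for klt pairs with a log resolution. By [BMP+24, Theorem B (a), (h), (j)], it also holds for the pairs of Theorem 1.2 with $V=Y$.

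**Theorem A.** *In Setting 1.1, assume that $(X,\Delta)$ is log canonical.*

1. *If $K_X+\Delta$ is $f$-semiample, there is an integer $c$ such that $\mathcal E_m\otimes\mathcal L^l$ is globally generated for all $m$ and all $l\ge m(n+1)+c$.*
2. *If $K_X+\Delta$ is $f$-ample and $(X,\Delta)$ is uniformly klt, then $\mathcal E_m\otimes\mathcal L^l$ is globally generated for $m\gg0$ and $l\ge m(n+1)$.*

There is also a version over open sets. Let $\tau(\mathcal O_X,\Delta)$ be the test ideal of [BMP+24].

**Theorem B.** *In Setting 1.1, let $V\subset Y$ be open. Assume that $(X,\Delta)$ is log canonical on $f^{-1}(V)$ and $K_X+\Delta$ is $f$-ample over $V$. For $m\gg0$ and $l\ge m(n+1)$, the subsheaf of $\mathcal E_m\otimes\mathcal L^l$ generated by global sections contains, over $V$, the sheaf*
$$f_*\bigl(\tau(\mathcal O_X,\Delta)\otimes\mathcal O_X(m(K_X+\Delta))\bigr)\otimes\mathcal L^l .$$

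Under the hypotheses of Theorem 1.2, the test ideal is trivial on $U$ and the pair is klt there. So Theorem B contains Theorem 1.2.

One would like to take $c=0$ for all log canonical pairs, as in characteristic zero. This is impossible.

**Theorem C.** *For every prime $p$ and every $e\ge1$, there is an instance of Setting 1.1 with the following properties. The base is $(Y,\mathcal L)=(\mathbb P^1_R,\mathcal O(1))$, the pair $(X,\Delta)$ is log canonical of dimension $p+5$, and $K_X+\Delta$ is $f$-ample. For all sufficiently divisible $m$ and all $l<2m+e$, the sheaf $\mathcal E_m\otimes\mathcal L^l$ is not globally generated.*

We do not prove Theorem A (2) for klt pairs without the uniformity condition. Nor do we prove Theorem A over an open set $V\ne Y$. With our method, that would require comparing non-nef loci with restricted base loci beyond the BCM-regular case treated in [Iwa26].

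### 1.1. A nefness theorem

Theorem A follows from the next statement.

**Theorem D.** *In Setting 1.1, let $(X,\Delta)$ be log canonical and let $P$ be a nef $\mathbb Q$-Cartier divisor. If $K_X+\Delta+P$ is $f$-nef, then $K_X+\Delta+P+(n+1)f^*L$ is nef.*

Results of this kind are usually deduced from the cone theorem. For that theorem in mixed characteristic, see [BMP+23] in dimension three, and [Wal26] for effective fourfold pairs assuming resolution. We use neither the minimal model program nor bend-and-break.

### 1.2. Outline of the proof

Popa–Schnell, Ejiri and Onuki bound a positivity threshold by showing that it improves itself. We run this argument at a single valuation, using Onuki's generation theorem for $+$-stable direct images on all birational models of $X$.

To a valuation $v$ we attach a threshold $\gamma(v)$. At suitably extremal $v$, Section 4 shows that $n+1-\gamma(v)$ is at least a log discrepancy of $v$ defined by $+$-stable sections. Extremal valuations need not be divisorial. Section 3 shows that this log discrepancy is nevertheless a limit of ordinary ones, so it is nonnegative for log canonical pairs. The test ideal of $X$ itself plays no role in this bound.

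## 2. Preliminaries

### 2.1. Valuations

A *function field* is a finitely generated extension $K/F$. A *model* of $K$ is a normal integral flat projective $R$-scheme with function field $K$. A *b-divisor* is a $\mathbb Q$-Cartier $\mathbb Q$-divisor on a model, identified with its pullbacks. Pullbacks, including those to larger function fields, are omitted from the notation. Every b-divisor of a finite extension of $K$ is bounded above by one of $K$.

*Valuations* are real valued, nonnegative on $R$, and possibly trivial. A valuation $v$ has a center on each model, so $v(G)$ is defined for each b-divisor $G$. For $g_1,\dots,g_s\in K^\times$, let $\langle g_1,\dots,g_s\rangle$ be the b-divisor with values $-\min_i v(g_i)$. The semiample b-divisors are the positive rational multiples of these.

We give the set of valuations the topology generated by the sets $\{v: v(g)\in I\}$, where $g\in K^\times$ and $I$ is an open interval **or $\{0\}$**. The functions $v\mapsto v(G)$ are continuous. Each neighborhood of $v$ contains all valuations agreeing with $v$ on some finite set.

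**Lemma 2.1.** *Let $K'/K$ be finite, let $w\to v$ be a convergent net of valuations of $K$, and choose an extension $w'$ of each $w$. Then a subnet of the $w'$ converges to an extension of $v$.*

*Proof.* For $g\in K'^\times$, the number $w'(g)$ is, up to sign, a slope of the $w$-Newton polygon of the minimal polynomial of $g$. So it is eventually bounded, and a subnet converges pointwise to an extension $v'$ of $v$.

If $v'(g)=0$, the $v$-polygon has a horizontal side. Eventually the $w$-polygon has a horizontal side over the same interval, and its other slopes are bounded away from zero. Hence $w'(g)=0$ eventually. ∎

### 2.2. Log discrepancies

Let $\omega_K=\det\Omega_{K/F}$. It is the generic stalk of the canonical sheaf of each model. For finite $K'/K$, the Grothendieck trace is $\operatorname{Tr}(g\eta)=\operatorname{Tr}(g)\eta$, where $g\in K'$ and $\eta\in\omega_K$.

A valuation is *divisorial* if it is $w=\lambda\operatorname{ord}_E$, with $E$ a prime divisor on a model and $\lambda\ge0$. For $0\ne\eta\in\omega_K$, put
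$$A(w,\eta)=\lambda(1+\operatorname{ord}_E\eta).$$
In Setting 1.1, fix $\eta_0\in\omega_{K(X)}$ with $K_X=\operatorname{div}\eta_0$. The log discrepancy of $w$ is
$$A_{X,\Delta}(w)=A(w,\eta_0)-w(K_X+\Delta).$$
The pair is log canonical on $U$ if this is nonnegative for all divisorial $w$ centered on $U$.

**Lemma 2.2.** *Let $K'/K$ be finite and $w$ divisorial on $K$. Its extensions $w'$ are divisorial. For nonzero $\eta\in\omega_K$ and $\xi\in\omega_{K'}$ with $\operatorname{Tr}\xi\neq0$,*
$$A(w',\eta)\ge A(w,\eta),\qquad A(w,\operatorname{Tr}\xi)\ge\min_{w'}A(w',\xi).$$

*Proof.* We may assume $w=\operatorname{ord}_E$, with uniformizer $t$. The $w'$ correspond to the divisors over $E$ on the normalization in $K'$. The first inequality says that the different exponent is at least the ramification index minus one.

Let $j$ be the largest integer less than the minimum. Then $t^{-j}\xi$ is regular at each $w'$, so its trace is regular at $w$. Thus $A(w,\operatorname{Tr}\xi)\ge j+1$. ∎

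The *Gauss extension* of $v$ to $K(y)$ with weight $\rho\in\mathbb R$ is
$$v_\rho\Bigl(\sum c_iy^i\Bigr)=\min_i\,(v(c_i)+i\rho).$$

**Lemma 2.3.** *Let $w\to v$ be a net of divisorial valuations. After passing to a subnet, there are divisorial valuations $\tilde w\to v_\rho$ of $K(y)$ with $A(\tilde w,\eta\wedge dy/y)=A(w,\eta)$.*

*Proof.* If $\rho=v(c)/j$ for some $c\in K^\times$ and $j\geq1$, put $\rho_w=w(c)/j$. Otherwise choose $\rho_w\to\rho$ with $\rho_w\in\mathbb Q\,w(K^\times)$ whenever $w$ is nontrivial. Let $\tilde w=w_{\rho_w}$.

Any equality or strict inequality between two numbers of the form $v(c_i)+i\rho$ eventually holds for $(w,\rho_w)$. Hence $\tilde w\to v_\rho$. Each $\tilde w$ is divisorial and monomial in $y$ and a uniformizer of $w$, if there is one. The formula follows since $dy/y$ is a logarithmic generator. ∎

### 2.3. $+$-stable sections

For a b-divisor $G$ of $K$, put
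$$\mathbf B^0(G)=\mathbf B^0_K(G)=\bigcap_{X'}\operatorname{Tr}H^0(X',\omega_{X'}(\lceil G\rceil))\subset\omega_K .$$
Here $X'$ runs over the models of finite extensions of $K$ on which $G$ is defined. This is the module of $+$-stable sections of [BMP+23]; see [HLS24, Lemma 3.8, Proposition 3.9]. It increases with $G$, and $g\,\mathbf B^0(G)=\mathbf B^0(G-\operatorname{div}g)$.

For sufficiently ample $H$ on a model $X$, the module $\mathbf B^0(H-B)$ generates $\tau_+(\omega_X,B)\otimes\mathcal O_X(H)$, by definition of the $+$-test module. By [HLS24, Proposition 4.24],

(2.1) $\quad\tau_+(\omega_X,B)=\omega_X$ wherever $X$ is regular, $\operatorname{Supp}B$ is SNC and $\lfloor B\rfloor=0$.

In particular, every $\eta\in\omega_K$ lies in some $\mathbf B^0(G)$.

**Lemma 2.4.**

1. *If $K'/K$ is finite, then $\operatorname{Tr}\mathbf B^0_{K'}(G)=\mathbf B^0_K(G)$.*
2. *If $G$ is big and semiample and $\eta\in\mathbf B^0_K(G)$, then $\eta\wedge dy/y\in\mathbf B^0_{K(y)}(G+\epsilon\langle y,y^{-1}\rangle)$ for all rational $\epsilon>0$.*

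*Proof.* (1) By [HLS24, Lemma 3.8], both modules are images of the same inverse limit $\varprojlim_{X'} H^0(X',\omega_{X'}(\lceil G\rceil))$.

(2) Assume $\epsilon<1$. Write $G=G_0-B$ on a model $X$, with $G_0$ Cartier and $B\ge0$. On $X\times\mathbb P^1$ we have $\langle y,y^{-1}\rangle=S_0+S_\infty$, the sum of the sections at $0$ and $\infty$.

The divisor $G+\epsilon S_\infty$ is big and semiample. So the lifting theorem [BMP+23, Theorem 7.2], in the form given in [Onu24, §4.1], shows that $\eta$ is the residue along $S_0$ of an adjoint $+$-stable section $\xi$. By [HLS24, Lemma 3.7 (c)], $\xi\in\mathbf B^0(G+\epsilon S_\infty+\epsilon S_0)$. Finally,
$$\xi\in H^0\bigl(\omega_{X\times\mathbb P^1}(G_0+S_0+S_\infty)\bigr)=H^0(\omega_X(G_0))\wedge dy/y,$$
so $\xi=\pm\eta\wedge dy/y$. ∎

Return to Setting 1.1. Call $V\subset Y$ *standard* if, for an effective choice of $L$, it is the complement of a divisor $\Lambda\geq L$ in some $|jL|$, $j\geq1$. Standard open sets are affine and form a basis. For such $V$, put $U=f^{-1}(V)$ and
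$$\mathbf B^0_V(G)=\bigcup_i\mathbf B^0(G+i\Lambda).$$
This is the module of sections over $V$ of Onuki's $+$-stable direct image. If $G\le G'$ over $V$, then $\mathbf B^0_V(G)\subset\mathbf B^0_V(G')$.

**Theorem 2.5** ([Onu24, Corollary 4.2]). *If $M$ is a big and semiample b-divisor of $K(X)$, then $\mathbf B^0_V(M)=\mathcal O(V)\cdot\mathbf B^0(M+nL)$.*

**Lemma 2.6** (cf. [Onu24, Proposition 5.1]). *Let $N$ be Cartier on $X$ and ample on $U$. Let $B$ be $\mathbb Q$-Cartier with $B|_U\sim_{\mathbb Q}tN|_U$ for some $t\in\mathbb Q$. For $j\gg0$,*
$$\mathbf B^0_V(jN-B)=H^0(U,\tau_+(\omega_X,B)\otimes\mathcal O_X(jN)).$$

*Proof.* Choose a model $X_1$ over $Y$, equal to $X$ over $V$, on which some $j_0N|_U$ extends to an ample Cartier divisor $N_1$. For $0\le i<j_0$, extend $(B-iN)|_U$ to a $\mathbb Q$-Cartier divisor $B_i$. By [Onu24, Lemma 3.13], for $j\gg0$ and every nef Cartier divisor $N'$,
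$$\mathbf B^0(jN_1+N'-B_i)=H^0(X_1,\tau_+(\omega_{X_1},B_i)\otimes\mathcal O(jN_1+N')).$$
Take the union over all positive multiples $N'$ of $\Lambda$. The restriction of $\tau_+$ to $U$ does not depend on the compactification [HLS24, §5], so the lemma follows. ∎

## 3. Log discrepancies and $+$-stable sections

For a valuation $v$ of a function field $K$ and $0\ne\eta\in\omega_K$, define
$$a(v,\eta)=\sup\{-v(G):\eta\in\mathbf B^0(G)\},\qquad b(v,\eta)=\sup_{\mathcal N}\ \inf_{w\in\mathcal N}A(w,\eta).$$
Here $\mathcal N$ runs over open neighborhoods of $v$, and $w$ is divisorial. Related extensions of the log discrepancy appear in [JM12] in characteristic zero and [Can17] in positive characteristic; see also [Tem14].

In the definition of $a$ we may take $G$ big and semiample, by adding a sufficiently ample effective divisor that avoids the center of $v$. If $\eta\in\mathbf B^0(G)$, then $A(w,\eta)\ge-w(G)$ for all divisorial $w$. Hence $-\infty<a\le b$.

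**Theorem 3.1.** *We have $a(v,\eta)=b(v,\eta)$.*

Replacing $\eta$ by $g\eta$ adds $v(g)$ to both sides. Call $v$ *good* if equality holds for one, and hence every, $\eta$.

**Lemma 3.2.** *Let $K'/K$ be finite and let $v'$ extend a good valuation $v$ of $K$. Then $v'$ is good.*

*Proof.* Let $\eta\in\mathbf B^0_K(G)$ be nonzero. We first find $\beta\in K'$ such that

(3.1) $\quad a(v',\beta\eta)\ge-v(G)$, $\quad v(\operatorname{Tr}\beta)\le0$, $\quad v''(\beta)>0$ for all other extensions $v''$ of $v$.

Let $K''$ be a Galois closure, and let $u_1,\dots,u_s$ be the extensions of $v$ to it. By Lemma 2.4, there is $g\in K''$ of trace $1$ with $g\eta\in\mathbf B^0_{K''}(G)$. By weak approximation, write $1=\sum e_i$ with $u_j(e_i)>0$ and $u_j(e_ig)>0$ for $j\ne i$. Some $i$ has $v(\operatorname{Tr}_{K''/K}(e_ig))\le0$. After Galois conjugation we may assume that $u_i$ extends $v'$. Then $\beta=\operatorname{Tr}_{K''/K'}(e_ig)$ has the last two properties.

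Let $c_1,\dots,c_t$ be the nonzero coefficients of the monic minimal polynomial of $e_i$ over $K$, and put $G_1=\langle c_1,\dots,c_t\rangle$. Then $\operatorname{div}e_i+G_1\ge0$. Also $v(G_1)=0$, because all $u_j(e_i)\ge0$. Thus $\beta\eta\in\mathbf B^0_{K'}(G+G_1)$, proving (3.1).

By (3.1), $v'(\beta)\le0$, so $a(v',\eta)\ge-v(G)$. This settles the case $a(v,\eta)=\infty$.

Otherwise, choose divisorial $w\to v$ with $A(w,\eta)\to a(v,\eta)$. Lemma 2.2 gives extensions $w'$ with
$$w'(\beta)+A(w',\eta)\le w(\operatorname{Tr}\beta)+A(w,\eta),$$
and therefore $w'(\beta)\le w(\operatorname{Tr}\beta)$. By Lemma 2.1 and (3.1), a subnet converges to $v'$. Hence
$$-v(G)\le a(v',\beta\eta)\le b(v',\beta\eta)\le a(v,\eta).$$
The outer terms can be made arbitrarily close by the choice of $G$, while the difference of the inner terms does not depend on $\beta$. ∎

The next proof uses the idea of a key polynomial, due to MacLane [Mac36].

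**Lemma 3.3.** *Let $v'$ be a valuation of $K(y)$ extending a good valuation $v$ of $K$. Then $v'$ is good.*

*Proof.* Fix $0\neq\eta\in\omega_K$. By Lemma 2.4, $a(v',\eta\wedge dy/y)\ge a(v,\eta)$. So we may assume $a(v,\eta)<\infty$. Let $\mathcal N$ be an open neighborhood of $v'$. It contains all valuations agreeing with $v'$ on a finite set $\Sigma$ of nonzero polynomials, and we take $y\in\Sigma$.

*Step 1: a valuation $u\in\mathcal N$.* Extend $v'$ to $\bar v$ on $\overline K(y)$. Let $\rho_0$ be the maximum of $\bar v(y-\alpha)$ over the roots $\alpha$ of members of $\Sigma$. Choose $\alpha\in\overline K$ of least degree $d$ over $K$ with $\bar v(y-\alpha)\ge\rho_0$. Replace it by a conjugate maximizing $\rho=\bar v(y-\alpha)$, and let $Q$ be its minimal polynomial.

Write $\zeta_{\alpha,\rho}$ for the Gauss extension of $\bar v|_{\overline K}$ giving $y-\alpha$ weight $\rho$, and let $u$ be its restriction to $K(y)$. The ultrametric inequality gives

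(3.2) $\quad\bar v(y-\alpha')=\min\{\rho,\bar v(\alpha-\alpha')\}=\zeta_{\alpha,\rho}(y-\alpha')\quad$ whenever $\bar v(y-\alpha')\le\rho$.

Thus $u=v'$ on $\Sigma$, on $Q$, and on all polynomials of degree less than $d$. In particular, $u\in\mathcal N$.

*Step 2: $u|_{K(Q)}$ is a Gauss extension of $v$, and $u$ is its only extension to $K(y)$.* The expansion of $Q$ at $\alpha$ has no constant term. So $\zeta_{\alpha,\rho}(Q-c)=\min\{u(Q),\bar v(c)\}$ for $c\in\overline K$, which proves the first assertion.

The polynomial $Q$ is irreducible over the completion of $K$. Otherwise we could approximate its factor vanishing at $\alpha$ by a polynomial over $K$, and continuity of roots would contradict the minimality of $d$. So the automorphisms of $\overline K/K$ preserving $\bar v$ permute the roots of $Q$ transitively.

Any extension of $u|_{K(Q)}$ to $K(y)$ comes from a valuation $\bar u$ of $\overline K(y)$ that is a Gauss extension of $\bar v|_{\overline K}$ on $\overline K(Q)$. By transitivity, we may assume that $\alpha$ maximizes $\rho'=\bar u(y-\alpha)$ among the roots of $Q$. No $\alpha'\in\overline K$ has $\bar u(y-\alpha')>\rho'$, since that would give $\bar u(Q-Q(\alpha'))>\bar u(Q)$. As in (3.2), $\bar u=\zeta_{\alpha,\rho'}$. Since $\zeta_{\alpha,\rho'}(Q)$ is strictly increasing in $\rho'$, we get $\rho'=\rho$.

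*Step 3: a form that controls both $a$ and $b$.* Let $\eta\in\mathbf B^0_K(G)$ with $G$ big and semiample. Choose $\beta\in K(\alpha)$ of trace $1$ with $\beta\eta\in\mathbf B^0_{K(\alpha)}(G)$, and put
$$\xi=\operatorname{Tr}_{K(\alpha,y)/K(y)}\Bigl(\beta\eta\wedge\frac{dy}{y-\alpha}\Bigr)=\frac hQ\,\eta\wedge dy .$$
Here $h\in K[y]$ is monic of degree $d-1$, so $u(h/Q)=v'(h/Q)$.

By Lemma 2.4, there is a b-divisor $\Theta$ with $\xi\in\mathbf B^0_{K(y)}(G+\epsilon\Theta)$ for all $\epsilon>0$. Hence

(3.3) $\quad a(v',\eta\wedge dy)\ge-v(G)-v'(h/Q)$.

Euler's formula gives $\operatorname{Tr}_{K(y)/K(Q)}(h/Q')=1$, that is, $\operatorname{Tr}_{K(y)/K(Q)}\xi=\eta\wedge dQ/Q$. Choose divisorial $w\to v$ with $A(w,\eta)\to a(v,\eta)$. Apply Lemma 2.3 to $K(Q)$, and then Lemma 2.2 to $K(y)/K(Q)$. This gives divisorial valuations $w'$ of $K(y)$ with $A(w',\xi)\le A(w,\eta)$, whose restrictions converge to $u|_{K(Q)}$. By Lemma 2.1 and Step 2, a subnet converges to $u$. Therefore

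(3.4) $\quad\inf_{w'\in\mathcal N}A(w',\eta\wedge dy)\le a(v,\eta)-v'(h/Q)$.

The right sides of (3.3) and (3.4) differ by $a(v,\eta)+v(G)$, which can be made arbitrarily small. Since $\mathcal N$ was arbitrary, $v'$ is good. ∎

*Proof of Theorem 3.1.* By the two lemmas we may assume $K=F$. Then $v=\lambda\operatorname{ord}_\varpi$ for a uniformizer $\varpi$. By (2.1), $1\in\mathbf B^0(-t\operatorname{div}\varpi)$ for $0\leq t<1$. So $a(v,1)\ge\lambda=A(v,1)\ge b(v,1)$. ∎

## 4. Extremal valuations

**Setting 4.1.** In Setting 1.1, let $K=K(X)$, let $V$ be standard, and put $U=f^{-1}(V)$. Let $P$ be a semiample $\mathbb Q$-Cartier divisor such that $D=K_X+\Delta+P$ is ample on $U$. Enlarge $r$ so that $rP$ is Cartier. For $m\ge0$ divisible by $r$, put $S_m=H^0(U,mD)\subset K$.

Let $\mathcal U$ be the set of *semivaluations* on $U$: real valuations $u$ of the residue field of a point of $U$ that have a center on $U$. That point is the *support* of $u$. Evaluating at the center defines $u[\mathfrak a]\in[0,\infty]$ for coherent ideals $\mathfrak a$ on $U$. It likewise defines $u[s]$ for sections of line bundles, and $u[E]$ for $\mathbb Q$-Cartier divisors effective on $U$.

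Give $\mathcal U$ the weakest topology making these functions continuous. It is compact, by Tychonoff's theorem applied to a finite affine cover. Define
$$\gamma(u)=\inf\{\,l+u[E] : E\sim_{\mathbb Q}D,\ l\in\mathbb Q_{\ge0},\ E+lL\ge0\text{ on }X\,\}.$$
This function is nonnegative and upper semicontinuous. It is bounded, because $D+lL$ is semiample over $U$ for $l\gg0$.

**Theorem 4.2.** *Assume that $(X,\Delta)$ is log canonical on $U$. Let $0\ne h\in S_{m_0}$ vanish on the singular locus of $U$ and on $\operatorname{Supp}\Delta|_U$. Then $\gamma(u)\le n+1$ whenever $u[h]<\infty$.*

For $0\ne s\in S_m$, put $\psi_s(u)=m\gamma(u)-u[s]$. These upper semicontinuous functions form an additive monoid $\Psi$. It separates the points of $\mathcal U$: we have $m\gamma=\max_{s\in S_m}\psi_s$ for divisible $m$, and the numbers $u[s]$ determine $u$ by ampleness.

Call $v\in\mathcal U$ *extremal* if the following holds. For every upper semicontinuous $\theta\colon\mathcal U\to[-\infty,\infty)$ and every real $c>\theta(v)$, there is $\psi\in\Psi$ with

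(4.1) $\quad\psi(v)>-\infty\quad$ and $\quad\theta+\psi<c+\psi(v)$ on $\mathcal U$.

The following is a version of the construction of boundary points for function algebras; compare [BdL59].

**Lemma 4.3.** *Each $\psi_0\in\Psi$ attains its maximum at an extremal point.*

*Proof.* Well-order $\Psi$ as $(\psi_\alpha)$, starting with $\psi_0$. Put $Z_0=\mathcal U$. Let $Z_{\alpha+1}$ be the set where $\psi_\alpha|_{Z_\alpha}$ is maximal, and take intersections at limit ordinals. These sets are nonempty and compact. Since $\Psi$ separates points, the process ends with a single point $v$.

We show by induction that (4.1) can be achieved whenever $\theta<c$ on $Z_\alpha$. For $\alpha=0$, take $\psi=0$. At a limit ordinal, compactness gives $\theta<c$ on an earlier set.

Suppose $\theta<c$ on $Z_{\alpha+1}$. If $\psi_\alpha(v)=-\infty$, then $Z_{\alpha+1}=Z_\alpha$. Otherwise the functions $\theta+j(\psi_\alpha-\psi_\alpha(v))$ decrease with $j$ on $Z_\alpha$, and are eventually less than $c$ at each point. By compactness, one of them is less than $c$ on all of $Z_\alpha$. Apply the induction hypothesis to it, and add $j\psi_\alpha$ to the resulting $\psi$. ∎

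Next we turn pointwise bounds for $\gamma$ into a linear system.

**Lemma 4.4.** *Let $\mathfrak a\ne0$ be a coherent ideal on $U$, and let $m,t>0$ and $l$ be rational. Suppose $m\gamma(u)<l+t\,u[\mathfrak a]$ for all $u\in\mathcal U$. Then there is a big and semiample b-divisor $M\le mD+lL$ such that*
$$w(M)\ge w(mD)-t\,w[\mathfrak a]$$
*for every valuation $w$ of $K$ centered on $U$.*

*Proof.* By compactness, the hypothesis holds for some rational $l'<l$. Again by compactness, there are finitely many $E_j\sim_{\mathbb Q}mD$ and $l_j\in\mathbb Q_{\geq0}$ with $E_j+l_jL\ge0$ and
$$\min_j\,(l_j+u[E_j])<l'+t\,u[\mathfrak a]\qquad(u\in\mathcal U).$$
Apply this to $u=\lambda w$ for all $\lambda>0$. It shows that no linear form with positive coefficients is positive at all the points
$$(l_j-l',\ w(E_j)-t\,w[\mathfrak a])\in\mathbb R^2.$$
Their convex hull therefore meets $\mathbb R^2_{\le0}$. So $\sum x_jw(E_j)\le t\,w[\mathfrak a]$ at some point, and hence at some vertex, of the rational polytope
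$$\Pi=\Bigl\{x: x_j\ge0,\ \sum x_j=1,\ \sum x_jl_j\le l'\Bigr\}.$$

The polytope does not depend on $w$. Define a semiample b-divisor $M_1$ by $w(M_1)=\max_x w(mD-\sum x_jE_j)$, with $x$ running over its vertices. Then $M_1\le mD+l'L$, and $M_1$ satisfies the required lower bound.

Sections of a multiple of $D$ that embed $U$ give a big and semiample b-divisor $M_2$, equal to $mD$ over $V$, with $M_2\le mD+l''L$ for some $l''$. Take $M=(1-\delta)M_1+\delta M_2$ for small rational $\delta>0$. ∎

For a section $\eta$ of $\omega_U(mD)$ with $r\mid m$, put $u[\eta]=u[\operatorname{div}\eta+\Delta+mD]$. This is $\frac1r u[\eta^r]$, where $\eta^r$ is viewed as a section of $\mathcal O_U(r(K_X+\Delta+mD))$. Expanding $(\eta_1+\eta_2)^r$ shows that $u[\eta_1+\eta_2]\ge\min_i u[\eta_i]$.

**Proposition 4.5.** *Let $v$ be extremal, let $m_1>0$ be divisible by $r$, and let $\mathfrak a,t$ be as above. Let $G$ be a b-divisor with $w(G)=w(m_1D)-t\,w[\mathfrak a]$ for all valuations $w$ of $K$ centered on $U$. For $0\ne\eta\in\mathbf B^0_V(G)$, viewed as a section of $\omega_U(m_1D)$,*
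$$\gamma(v)+t\,v[\mathfrak a]\le n+1+v[\eta].$$

*Proof.* Put $\theta(u)=m_1\gamma(u)-t\,u[\mathfrak a]$, and take a real number $c>\theta(v)$. Choose $s\in S_{m_2}$ such that $\psi_s$ satisfies (4.1). With $m=m_1+m_2$ and $l=\lceil c+\psi_s(v)\rceil$, we have
$$m\gamma(u)<l+t\,u[\mathfrak a]+u[s]\qquad(u\in\mathcal U).$$
The trivial valuation shows that $l>0$. The sum of the last two terms is a rational multiple of the order of an ideal. So Lemma 4.4 gives a big and semiample $M\le mD+lL$ with $M\ge G-\operatorname{div}s$ over $V$, where $\operatorname{div}s$ is the principal divisor of $s\in K$. By Theorem 2.5,
$$s\eta\in\mathbf B^0_V(M)\subset\mathcal O(V)\cdot H^0\bigl(X,\omega_X(mD+(l+n)L)\bigr).$$
Thus one of these global sections, say $\xi\neq0$, has $v[\xi]\le v[s]+v[\eta]$.

Choose an effective $P'\sim_{\mathbb Q}P$ avoiding the center of $v$. The divisor
$$\operatorname{div}\xi+\Delta+P'+mD+(l+n)L\ \sim_{\mathbb Q}\ (m+1)D+(l+n)L$$
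is effective on $X$. By the definition of $\gamma$,
$$(m+1)\gamma(v)\le l+n+v[s]+v[\eta]\le c+m_2\gamma(v)+n+1+v[\eta].$$
Now let $c$ decrease to $\theta(v)$. ∎

*Proof of Theorem 4.2.* First let $v$ be extremal with $v[h]<\infty$. Its support $x$ is a regular point outside $\operatorname{Supp}\Delta$.

We claim that $x$ is the generic point. If not, choose an effective Cartier divisor $Z\ni x$ on $X$ that is regular at $x$. By (2.1), for sufficiently ample $H$, some element of $\mathbf B^0(H-\frac12Z)$ generates $\omega_X(H)$ at $x$. For large $m_1$, multiply it by a section of $\mathcal O_U(m_1D-H)$ not vanishing at $x$. We obtain $\eta\in\mathbf B^0_V(m_1D-\frac12Z)$ with $v[\eta]<\infty$. Since $v[Z]=\infty$, this contradicts Proposition 4.5.

So $v$ is a valuation of $K$. Suppose $\eta_0\in\mathbf B^0(G)$ with $G=\frac1j\langle g_1,\dots,g_s\rangle$. Choose $m_1>0$ and $0\ne g\in S_{m_1}$ such that all $g^jg_i$ lie in $S_{jm_1}$, and let $\mathfrak a$ be their base ideal. Proposition 4.5 applies to $G-\operatorname{div}g$, with $t=1/j$ and $\eta=g\eta_0$. Here $t\,v[\mathfrak a]=v[g]-v(G)$ and $v[\eta]=v[g]+v(K_X+\Delta)$. Taking the supremum over $G$ gives
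$$\gamma(v)+a(v,\eta_0)-v(K_X+\Delta)\le n+1 .$$

A valuation is centered on $U$ exactly when it is nonnegative on a finite set of generators of $\mathcal O(V)$. This condition is open in the topology of §2.1. Log canonicity therefore gives $b(v,\eta_0)\ge v(K_X+\Delta)$. By Theorem 3.1, $\gamma(v)\le n+1$.

Now take any $u$ with $u[h]<\infty$. Choose $m>0$ and $s\in S_m$ with $u[s]=0$. By Lemma 4.3, $\psi_{hs^j}$ attains its maximum at an extremal point $v$, and necessarily $v[h]<\infty$. Hence
$$(m_0+jm)\gamma(u)-u[h]\le(m_0+jm)(n+1).$$
Let $j\to\infty$. ∎

## 5. Global generation for pluricanonical bundles

*Proof of Theorem B.* We may assume that $V$ is standard. Use Setting 4.1 with $P=0$. Choose $h$ as in Theorem 4.2, and an effective Cartier divisor $H$ on $X$ restricting to its zero divisor on $U$. By [BMP+24, Theorem B (h), (j)], for small rational $\epsilon>0$,
$$\tau(\mathcal O_X,\Delta)\,\eta_0=\tau(\mathcal O_X,\Delta+\epsilon H)\,\eta_0\subset\tau_+(\omega_X,D+\epsilon H).$$

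If $l\ge m(n+1)$, Theorem 4.2 gives $(m-1)\gamma(u)<l-n+\epsilon\,u[h]$ for all $u$. Lemma 4.4 yields a big and semiample $M\le(m-1)D+(l-n)L$ with $M\ge(m-1)D-\epsilon H$ over $V$. For $m\gg0$, Lemma 2.6 and Theorem 2.5 give
$$\begin{aligned}
H^0(U,\tau(\mathcal O_X,\Delta)\otimes\mathcal O_X(mD))\,\eta_0&\subset\mathbf B^0_V((m-1)D-\epsilon H)\\
&\subset\mathcal O(V)\cdot\mathbf B^0((m-1)D+lL)\\
&\subset\mathcal O(V)\cdot H^0(X,mD+lL)\,\eta_0 .
\end{aligned}$$
The last inclusion holds because $K_X+\lceil(m-1)D\rceil=mD-\lfloor\Delta\rfloor$. ∎

*Proof of Theorem D.* After adding a small ample divisor to $P$, we may assume that $P$ is ample and $D=K_X+\Delta+P$ is $f$-ample. Let $C\subset X_k$ be an integral curve with generic point $x$. Choose a standard $V\ni f(x)$, and $h$ as in Theorem 4.2.

There is a prime $\mathfrak p\not\ni h$ of $\mathcal O_{X,x}$ with $\dim\mathcal O_{X,x}/\mathfrak p=1$. Its closure in $X$ is two-dimensional and has a resolution $T$ [Lip78]. Let $C'\subset T$ be a curve dominating $C$. Then $u=\operatorname{ord}_{C'}$ belongs to $\mathcal U$, and $u[h]<\infty$.

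Let $t>n+1$ be rational. For each $\lambda>0$ we have $\gamma(\lambda u)<t$. So there is an effective $E\sim_{\mathbb Q}D+tL$ with $u[E]<t/\lambda$. Its pullback to $T$ is effective and contains $C'$ with coefficient $u[E]$. Thus
$$(D+tL)\cdot C'\ge u[E]\,(C')^2.$$
Let $\lambda\to\infty$, and then $t\to n+1$. ∎

*Proof of Theorem A.* Put $N=K_X+\Delta+(n+1)L$. It is nef by Theorem D, and $f_*\mathcal O_X(mN)=\mathcal E_m\otimes\mathcal L^{m(n+1)}$.

(1) Factor $f$ as $X\xrightarrow{g}X_1\xrightarrow{f_1}Y$ with $\mathcal O_X(r_1N)=g^*\mathcal N$, where $r\mid r_1$ and $\mathcal N$ is nef and $f_1$-ample. Then $\mathcal N\otimes f_1^*\mathcal L$ is ample. Write $m=qr_1+j$ with $0\le j<r_1$, and put $\mathcal F_j=g_*\mathcal O_X(jN)$.

By relative Serre vanishing and Fujita vanishing [Kee03, Theorem 1.5], there is $q_0$ such that, for $q\ge q_0$ and $1\le i\le n$,
$$H^i\bigl(Y,f_*\mathcal O_X(mN)\otimes\mathcal L^{q_0+n-i}\bigr)=H^i\bigl(X_1,\mathcal F_j\otimes\mathcal N^q\otimes f_1^*\mathcal L^{q_0+n-i}\bigr)=0 .$$
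Cohomology on $Y$ vanishes above degree $n$. So Castelnuovo–Mumford regularity gives the claim with $c=q_0+n$. Increase $c$ to cover the finitely many remaining $m$.

(2) We must show that $f_*\mathcal O_X(mN)$ is globally generated for $m\gg0$.

*Case 1: $N$ is big.* Write $N\sim_{\mathbb Q}2H+G$ with $H$ ample and $G\ge0$. For small $\epsilon>0$, Theorem D applies to $(X,\Delta+\epsilon G)$ and $P=\epsilon H$. It shows that $(1+\epsilon)N-\epsilon H$ is nef. So $N$ is ample, and we conclude by Serre vanishing and regularity.

*Case 2: $N$ is not big.* After a finite étale extension of $R$, the bundle $\mathcal L$ is generated by $n+1$ sections. Treating each component of $X$ separately and pushing forward by the resulting finite map, we may assume $(Y,\mathcal L)=(\mathbb P^n_R,\mathcal O(1))$.

We first describe $X_F$ by the argument of Kobayashi and Ochiai [KO73]. The pair $(X_F,\Delta_F)$ is klt, and $2N-(K_X+\Delta)=N+(n+1)L$ is ample. By the base point free theorem in characteristic zero, $N_F$ defines a contraction $X_F\to W$ with $W$ normal.

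Its geometric generic fiber $T$ has positive dimension, is finite over $\mathbb P^n$, and satisfies $-(K_T+\Delta_T)\sim_{\mathbb Q}(n+1)L$. Kawamata–Viehweg vanishing shows that $\chi(T,jL)$ is $1$ for $j=0$ and $0$ for $j=-1,\dots,-n$. So it equals $\binom{n+j}{n}$, and $T\to\mathbb P^n$ has degree one. The finite birational map $X_F\to\mathbb P^n_F\times W$ is therefore an isomorphism, and $\mathcal O(mN_F)$ is pulled back from $W$.

Let $s$ be a section of $f_*\mathcal O_X(mN)$ over a standard chart $\operatorname{Spec}R[y_1,\dots,y_n]$. We can write $s=\sum_\alpha y^\alpha s_\alpha$ with $s_\alpha\in H^0(X_F,mN)$. It suffices to show that each $s_\alpha$ is regular on $X$.

Suppose that $s_\alpha$ has a pole along a component of $X_k$. Choose a closed point $x\in X_F$ specializing to a general closed point of that component. Let $R'$ be the valuation ring of its residue field. Then $s_\alpha$ has a pole on $\operatorname{Spec}R'$.

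Let $X'$ be the normalized closure in $X_{R'}$ of the fiber $\mathbb P^n$ through $x$. The pullback $N'$ of $N$ is nef and $\mathbb Q$-linearly equivalent to a vertical divisor. Subtracting a multiple of the special fiber, write $N'\sim_{\mathbb Q}-Z$, where $Z\ge0$ omits a component of that fiber. If $Z\neq0$, connectedness of the fiber gives a curve with $Z\cdot C>0$, contradicting nefness. Hence $N'\sim_{\mathbb Q}0$.

Since $N'$ is relatively ample, the birational map $X'\to\mathbb P^n_{R'}$ is an isomorphism, and $\mathcal O(mN')$ is trivial. In a trivialization, $s|_{X'}$ is a polynomial over $R'$ whose coefficients are the $s_\alpha|_{X'}$. So $s_\alpha$ has no pole on $\operatorname{Spec}R'$, a contradiction. ∎

## 6. A counterexample

We prove Theorem C with a wild quotient. The construction was suggested by Yasuda's results on mild $\mathbb Z/p$-quotient singularities [Yas14] and Kollár's examples of jumping plurigenera [Kol23].

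*Construction.* Let $R=W(\overline{\mathbb F}_p)[\zeta]$, with $\zeta$ a primitive $p$th root of unity. Choose $x_0,x_1\in H^0(\mathbb P^1_R,\mathcal O(e))$ without common zeros, with $\{x_0=0\}$ étale over $R$. On $\mathbb P^1_R$ put
$$\mathcal V=\mathcal V_0\oplus\mathcal Ot_2,\qquad\mathcal V_0=\mathcal Ot_0\oplus\mathcal Ot_1\oplus\mathcal O(e)u .$$
Define an automorphism $\sigma$ of order $p$ by
$$t_0\mapsto t_0+x_0u,\qquad t_1\mapsto t_1+x_1u,\qquad t_2\mapsto t_2,\qquad u\mapsto\zeta u .$$
Let $Z=\operatorname{Proj}\operatorname{Sym}\mathcal V$, with tautological divisor $H$. The divisor
$$B=\{u\,t_0t_1t_2(t_0+t_1+t_2+x_0u)=0\}$$
is SNC, because $x_0$ has simple zeros. Since $K_{Z/\mathbb P^1}\sim-4H+eL$ and $B\sim5H-eL$, we have $K_{Z/\mathbb P^1}+B\sim H$.

Let $C/R$ be a smooth projective curve of genus two, and let $\sigma$ permute the factors of $T=C^p$ cyclically. Put
$$\widetilde X=Z\times_RT,\qquad\widetilde\Delta=\frac1p\sum_{i=0}^{p-1}\sigma^{i*}B,\qquad q\colon\widetilde X\to X=\widetilde X/\langle\sigma\rangle .$$
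The fixed locus has codimension at least $1+(p-1)\ge2$, so $q$ is étale in codimension one. Define $\Delta$ by $q^*\Delta=\widetilde\Delta$, and let $f\colon X\to\mathbb P^1_R$ be the induced map. For $N=K_X+\Delta+2L$ we get $q^*N\sim_{\mathbb Q}H+K_T$. Thus $K_X+\Delta$ is $\mathbb Q$-Cartier and $f$-ample.

*The pair is log canonical.* Let $\Xi\subset T$ be the sum of the diagonals on which the first and $i$th coordinates agree, for $2\le i\le p$. Each $\sigma^{i*}B+\Xi$ is SNC on $\widetilde X$. By averaging, $(\widetilde X,\widetilde\Delta+\Xi)$ is log canonical.

Let $w$ be a divisorial valuation of $K(X)$. The centers on $T$ of its extensions specialize to the cyclic permutations of one closed point $(c_1,\dots,c_p)$. Choose a rational function $z$ on $C$ that is regular and étale at every $c_i$, and takes distinct values at distinct $c_i$. Write $z_i$ for its pullback from the $i$th factor. Then
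$$g=\frac{z_1^{p-1}}{\prod_{i\ne1}(z_1-z_i)}$$
has trace $1$ by Euler's formula. Its denominator is a local equation of $\Xi$ at each of those points. By Lemma 2.2, some extension $w'$ satisfies
$$A_{X,\Delta}(w)\ge A_{\widetilde X,\widetilde\Delta}(w')+w'(g)\ge A_{\widetilde X,\widetilde\Delta+\Xi}(w')\ge0 .$$

*Failure of global generation.* Two linearizations of a line bundle on $\widetilde X$ differ by a character of $\langle\sigma\rangle$. So, for sufficiently divisible $m$,
$$\mathcal F:=f_*\mathcal O_X(mN)\cong\bigl(\operatorname{Sym}^m\mathcal V\otimes_RH^0(C,\omega_C^m)^{\otimes p}\bigr)^\sigma .$$
Evaluate at a closed point $(c,\dots,c)\in T$, where $\sigma$ acts trivially on the fiber, and take the coefficient of $t_2^{m-1}$. This gives a map $\mathcal F\to(\mathcal V_0\otimes k)^\sigma$.

Since $\zeta=1$ in $k$, an invariant section $\lambda_0t_0+\lambda_1t_1+\mu u$ satisfies $x_0\lambda_0+x_1\lambda_1=0$. We obtain
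$$\phi\colon\mathcal F\to\ker\bigl((x_0,x_1)\colon\mathcal O_{\mathbb P^1_k}^2\to\mathcal O_{\mathbb P^1_k}(e)\bigr)\cong\mathcal O_{\mathbb P^1_k}(-e).$$
If $\vartheta\in H^0(C,\omega_C^m)$ does not vanish at $c$, then
$$t_2^{m-1}(x_1t_0-x_0t_1)\otimes\vartheta^{\otimes p}$$
is a section of $\mathcal F(e)$ with nonzero image. So $\phi\ne0$, and $\mathcal F(j)=\mathcal E_m\otimes\mathcal L^{2m+j}$ is not globally generated for $j<e$. ∎
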